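\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\bem#1{\textbf{#1}}
\def\<{\langle}
\def\>{\rangle}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathcal E}}
\def\LL{{\mathcal L}}
\def\VV{{\mathcal V}}
\def\mm{{\mathfrak m}}
\def\pp{{\mathfrak p}}
\def\eps{\varepsilon}
\def\minus{\smallsetminus}
\def\ol#1{{\overline {#1}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
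\DeclareMathOperator{\MV}{MV}

\begin{document}

\title[Rank jumps in arbitrary characteristic]{Rank jumps of
hypergeometric systems in~arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an integer $d\times n$ matrix whose columns
generate~$\ZZ^d$.  Over~$\CC$, the parameters at which the rank of the
GKZ system $H_A(\beta)$ differs from $\vol(A)$ form the Zariski closure
of the degrees of the lower local cohomology of $\CC[\NN A]$.  This is
due to Matusevich and Miller for simplices, and to Matusevich, Miller,
and Walther for pointed~$A$.  We determine the rank jumps for every~$A$
in every characteristic.  With local cohomology taken over the ground
field and the closure taken over~$\ZZ$, the same description holds if
and only if the characteristic divides none of an explicit list of
lattice indices.  At the remaining primes the generic rank is a mixed
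volume smaller than $\vol(A)$, and we give the corrected description.
\end{abstract}
\maketitle

\section{Introduction}

The $A$-hypergeometric system $H_A(\beta)$ of Gelfand, Graev, Kapranov,
and Zelevinsky \cite{GGZ,GKZ} depends on an integer $d\times n$
matrix~$A$ and a parameter $\beta\in\CC^d$.  For generic~$\beta$ its
rank is the normalized volume $\vol(A)$ \cite{Ado}.  For
special~$\beta$ it can be larger \cite{ST}, and the parameters where
this happens were found by Cattani, D'Andrea, and Dickenstein for
monomial curves \cite{CDD} and by Saito for simplices \cite{Sai}.
Matusevich and Miller \cite{MM} proved that when $\conv(A)$ is a
$(d-1)$-simplex, these parameters form the Zariski closure of the
degrees in which $\bigoplus_{i<d}H^i_\mm(\CC[\NN A])$ is nonzero.  With
Walther, they extended this to all pointed matrices \cite{MMW}.  Later
work treats the size of the jumps \cite{Ber} and the other
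multiplicities in characteristic cycles \cite{BFF,Tan}.

All of these results are over~$\CC$, but the equations make sense over
any field.  Their solutions modulo~$p$ control algebraicity \cite{Beu}
and compute Hasse invariants \cite{AS14}.  We know of no earlier
determination of their rank jumps in positive characteristic.  The
theory of holonomic modules used in \cite{MMW} does not apply there,
and spreading out from~$\CC$ reaches only an unspecified set of large
primes.

Here we remove the restriction on the field, along with all hypotheses
on the shape of~$A$.  Call a field~$k$ \emph{tame} if, for each
face~$\sigma$ of $\conv(0,A)$ missing the origin, the columns
on~$\sigma$ have the same rank over~$k$ as over~$\QQ$.
Theorem~\ref{t:tame} says that over a tame field the rank is at least
$\vol(A)$, and that it is larger exactly at the $k$-points of the
Zariski closure, in affine space over~$\ZZ$, of the degrees of the
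lower local cohomology of $k[\NN A]$.  The case $k=\CC$ contains the
descriptions in \cite{MM} and \cite{MMW}, and our proof uses neither.
After describing the closure in Section~\ref{s:degrees}, we show in
Section~\ref{s:family} that the equality of sets comes from an
isomorphism of modules: the duals of local cohomology are the Ext
modules of the hypergeometric family over its ring of parameters.

Tameness is also necessary (Corollary~\ref{c:sharp}).  In
Section~\ref{s:wild} we use Frobenius to find the statement that holds
at every prime, Theorem~\ref{t:wild}.  The volume must be replaced by a
count of critical points, generically a mixed volume, and there can be
new components along which the rank is infinite.
Section~\ref{s:differences} shows that there are jumps in
characteristic~$p$ with no counterpart over~$\CC$, and that the ratio
of rank to volume is unbounded already for $d=2$.  We locate the jumps,
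but we do not give a combinatorial formula for their size.

\section{Exceptional degrees over a field}\label{s:degrees}

Fix an integer $d\times n$ matrix~$A$ whose columns $a_1,\dots,a_n$
generate the group~$\ZZ^d$.  Let $\Delta$ be the convex hull of the
columns and the origin, and let $\vol(A)$ be $d!$ times its Euclidean
volume.  For a field~$k$, grade $S=k[\partial_1,\dots,\partial_n]$ by
$\deg\partial_j=a_j$.  Put $R=k[\NN A]=S/I_A$, where $I_A$ is the toric
ideal, and write $t^u$ for the monomial of degree~$u$.

A \bem{face}~$\tau$ of~$A$ is the set of columns, or of their indices,
on a face of the cone $\RR_{\ge0}A$.  Its dimension is the rank
of~$\ZZ\tau$.  The images of these columns span a subspace
$k\tau\subseteq k^d$, whose dimension can be less than $\dim\tau$.  Let
$\pp_\tau=\<\partial_j\mid j\notin\tau\>\subseteq R$, and let a
subscript~$\tau$ on a module indicate that the $\partial_j$ with
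$j\in\tau$ are inverted.  We write $k[u+\NN\tau]$ and $k[u+\ZZ\tau]$
for the graded shifts of $R/\pp_\tau$ and $(R/\pp_\tau)_\tau$ with the
indicated degrees.

\begin{defn}
A degree $u\in\ZZ^d$ is \bem{$\tau$-exceptional} if
$H^i_{\pp_\tau}(R_\tau)_u\ne0$ for some $i<d-\dim\tau$.  It is
\bem{exceptional} if this holds for the smallest face, and $E_k(A)$
denotes the set of exceptional degrees.  The \bem{slab arrangement}
$\ol E_k(A)\subseteq k^d$ is the union of the subspaces $u+k\tau$, over
all faces~$\tau$ and all $\tau$-exceptional degrees~$u$.
\end{defn}

These sets of degrees depend only on the characteristic of~$k$.  If the
columns lie in an open half-space, then the smallest face is empty and
$E_k(A)$ is the set of degrees of $\bigoplus_{i<d}H^i_\mm(R)$, where
$\mm=\<\partial_1,\dots,\partial_n\>$.  The terminology, and the
filtration argument that follows, come from \cite{MM}.

Put $\eps=a_1+\dots+a_n$, let $S(-\eps)$ be free on a generator of
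degree~$\eps$, and set
\[
  \Omega^j=\Ext_S^{n-d+j}(R,S(-\eps)).
\]
The ring $R_\tau$ has a unique maximal graded ideal, generated
by~$\pp_\tau$.  Graded local duality for such rings \cite{GW} states
that
\begin{equation}\label{e:localduality}
  H^{d-\dim\tau-j}_{\pp_\tau}(R_\tau)_u\ \cong\
  \Hom_k\big((\Omega^j_\tau)_{-u},k\big).
\end{equation}
Each $\Omega^j$ is a finitely generated graded $R$-module, so it has a
finite filtration by shifts of quotients $R/\pp_\tau$.  Fix such
filtrations for all $j>0$, and list their factors as
$k[-u_l+\NN\tau_l]$.  Taking $\tau=A$ in \eqref{e:localduality} shows
that $\dim\tau_l<d$.

\begin{prop}\label{p:slab}
We have $E_k(A)=\bigcup_l(u_l-\NN\tau_l)$ and $\ol
E_k(A)=\bigcup_l(u_l+k\tau_l)$, and $u_l$ is $\tau_l$-exceptional.
If\/ $\dim k\tau=\dim\tau$ for all faces, then $\ol E_k(A)$ is the
common zero set in~$k^d$ of the integer polynomials that vanish
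on~$E_k(A)$.
\end{prop}
\begin{proof}
By \eqref{e:localduality}, the $\tau$-exceptional degrees form the
union of the sets $u_l-\NN\tau_l+\ZZ\tau$ with $\tau_l\supseteq\tau$.
This gives the first sentence.  Next, extend a basis of
$\ZZ^d\cap\QQ\tau$ to a basis of~$\ZZ^d$.  In these coordinates, the
ideal of integer polynomials vanishing on $u-\NN\tau$ is generated by
$d-\dim\tau$ of the coordinates, minus their values at~$u$.  Its zero
set in~$k^d$ is an affine subspace of dimension $\dim\tau$ containing
$u+k\tau$, so the two agree when $\dim k\tau=\dim\tau$.  Now intersect
the finitely many ideals.
\end{proof}

We call this common zero set the \bem{closure of $E_k(A)$ over~$\ZZ$}.
For $k=\CC$ it is the usual Zariski closure.  In characteristic~$p$ one
has to take the closure before reducing, because the image of $E_k(A)$
in~$k^d$ is finite.

\section{Local cohomology and the hypergeometric family}
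\label{s:family}

Let $D$ be the Weyl algebra over~$k$, generated by $x_1,\dots,x_n$ and
$\partial_1,\dots,\partial_n$ with the usual relations.

\begin{defn}
For $\beta\in k^d$, the \bem{$A$-hypergeometric system} $H_A(\beta)$ is
the left ideal generated by~$I_A$ and the operators $\sum_j
a_{ij}x_j\partial_j-\beta_i$ for $1\le i\le d$.  Put $M=D/H_A(\beta)$.
The \bem{rank} of the system is $\dim_{k(x)}k(x)\otimes_{k[x]}M$, and
its \bem{fiber} at $\xi\in k^n$ is $M/(x-\xi)M$.
\end{defn}

The rank is the dimension of the fiber at the \bem{generic point},
meaning that we extend scalars to $k(x)$ or its algebraic closure and
take $\xi=x$.  The dual of a fiber is the space of solutions in divided
power series centered at~$\xi$.  In this sense the rank counts
solutions in every characteristic.

Given~$\xi$, define operators on any $\ZZ^d$-graded $S$-module~$N$ by
\[
  \theta_i=\sum_j a_{ij}\xi_j\partial_j
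  \qquad\text{and}\qquad
  \delta_i f=u_if\quad\text{for }f\in N_u.
\]
The commutator $[\delta_i,\theta_l]=\sum_j a_{ij}a_{lj}\xi_j\partial_j$
is symmetric in $i$ and~$l$.  Hence $N$ carries two module structures
over $T=k[s_1,\dots,s_d]$:
\[
  N^+\text{, where }s_i=\theta_i+\delta_i,
  \qquad\text{and}\qquad
  N^-\text{, where }s_i=\theta_i-\delta_i.
\]
Both are exact functors of~$N$.  The operators $\theta_i+\delta_i$ come
from Dwork's theory, and over~$\CC$ the next lemma goes back to
\cite{Ado}.

\begin{lemma}\label{l:fiber}
The fiber of $H_A(\beta)$ at~$\xi$ is $R^+/(s-\beta)R^+$.
\end{lemma}
\begin{proof}
Since $D=S\oplus(x-\xi)D$, the fiber is the quotient of~$R$ by the
images of the elements
\[
  \partial^m\Big(\sum_j a_{ij}x_j\partial_j-\beta_i\Big)
  =\Big(\sum_j a_{ij}x_j\partial_j+(Am)_i-\beta_i\Big)\partial^m.
\]
The image of this element is $(\theta_i+\delta_i-\beta_i)t^{Am}$.
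\end{proof}

Thus $R^+$ is a sheaf on parameter space that contains all of the
systems at once.  The next theorem computes its dual.  It replaces the
spectral sequence for holonomic duals in \cite[Section~6]{MMW}, and its
proof is a change of rings of the kind familiar for Ore extensions.  In
this theorem $k$ may be any commutative noetherian ring.

\begin{thm}\label{t:duality}
Let $N$ be a finitely generated graded $S$-module such that $N^+$ is
finitely generated over~$T$.  Then for all~$j$ there is an isomorphism
of $T$-modules
\[
  \Ext^j_T(N^+,T)\ \cong\ \Ext_S^{n-d+j}(N,S(-\eps))^-.
\]
\end{thm}
\begin{proof}
Let $U$ be the algebra generated by $S$ and~$T$ subject to
$s_i\partial_j=\partial_j(s_i+a_{ij})$.  Multiplication identifies both
$S\otimes_kT$ and $T\otimes_kS$ with~$U$.  For each graded
$S$-module~$F$, the actions of $S$ and~$T$ make $F^+$ a left
$U$-module.  We compute $\Ext_U(N^+,U)$ in two ways, as a $T$-module
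under right multiplication on~$U$.

First resolve $N$ by finitely generated graded free $S$-modules.  For
each term~$F$, the free $U$-module $U\otimes_SF^+=T\otimes_kF$ has $d$
commuting endomorphisms
\[
  w\otimes f\mapsto ws_i\otimes f-w\otimes s_if,
\]
whose Koszul complex resolves~$F^+$.  The total complex is a free
resolution of~$N^+$ over~$U$.  Put $F^*=\Hom_S(F,S)$, so that
$\Hom_S(F,U)=F^*\otimes_kT$.  Since $s_ic=cs_i+\delta_i(c)$ in~$U$ for
$c\in S$, every $\phi\in F^*$ satisfies
\[
  s_i\phi(f)-\phi(s_if)=\phi(f)s_i-\big((\theta_i-\delta_i)\phi\big)(f).
\]
So the dual of our Koszul complex is the Koszul cochain complex of the
operators $1\otimes s_i-(\theta_i-\delta_i)\otimes1$ on
$F^*\otimes_kT$.  Its only cohomology is $(F^*)^-$, in degree~$d$.
Therefore
\begin{equation}\label{e:first}
  \Ext_U^{i+d}(N^+,U)\cong\Ext_S^i(N,S)^-.
\end{equation}

Second, take a free resolution $G_\bullet$ of~$N^+$ over~$U$; it is
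also free over~$T$.  For $v\in\ZZ^d$, write $G\<v\>$ for the module~$G$
with $s$ acting as $s+v$.  For $J\subseteq\{1,\dots,n\}$ put
$a_J=\sum_{j\in J}a_j$.  Each term~$G$ is resolved by a Koszul complex
of free $U$-modules $U\otimes_TG\<a_J\>=S\otimes_kG$, in which the map
that deletes $j$ from~$J$ is, up to sign,
\[
  w\otimes g\mapsto w\partial_j\otimes g-w\otimes\partial_jg.
\]
So $\Ext_U(N^+,U)$ is computed by the double complex
$\bigoplus_J\Hom_T(G_\bullet\<a_J\>,U)$, with Koszul maps
$\phi\mapsto\partial_j\phi-\phi\partial_j$.  We have
$U=\bigoplus_{m\in\NN^n}T\partial^m$ as a $T$-bimodule.  Since $N^+$ is
finitely generated over~$T$, the functors $\Ext_T(N^+\<v\>,-)$ commute
with direct sums.  We may thus pass to the quasi-isomorphic subcomplex
\[
  \bigoplus_{J,m}\Hom_T(G_\bullet\<a_J\>,T\partial^m).
\]
Filter it increasingly by $|m|-|J|$, which is at least~$-n$.  On the
associated graded complex the Koszul maps become the bijections
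\[
  \Hom_T(G\<v\>,T\partial^m)\to
  \Hom_T(G\<v+a_j\>,T\partial_j\partial^m),
  \qquad\phi\mapsto\partial_j\phi.
\]
For each~$G$ we get the Koszul cochain complex of $n$ polynomial
variables, which is exact except in the lowest filtration degree.  That
piece has $m=0$ and $J=\{1,\dots,n\}$.  Consequently
\begin{equation}\label{e:second}
  \Ext_U^{j+n}(N^+,U)\cong\Ext^j_T(N^+\<\eps\>,T)
  \cong\Ext^j_T(N^+,T)\<\eps\>.
\end{equation}
Replacing $S$ by $S(-\eps)$ on the right of \eqref{e:first} raises
degrees by~$\eps$, and so subtracts $\eps$ from the action of~$s$.
Comparison with \eqref{e:second} finishes the proof.
\end{proof}

\section{Rank jumps in the tame case}\label{s:tame}

Let $X=\Spec R$, and let $\ol X$ be its closure in~$\PP^n$.  This is
the projective toric variety of the points $0,a_1,\dots,a_n$, and it
has degree $\vol(A)$.  Following \cite{Kou,AS89}, call $\xi$
\bem{nondegenerate} if the linear forms $\theta_1,\dots,\theta_d$ have
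no common zero on $\ol X\minus X$ over the algebraic closure of~$k$.

\begin{defn}
The field~$k$ is \bem{tame} for~$A$ if, for every face~$\sigma$ of the
polytope~$\Delta$ that misses the origin, the columns on~$\sigma$ have
the same rank over~$k$ as over~$\QQ$.  Otherwise it is \bem{wild}.  The
\bem{exceptional set} is
$\EE_k(A)=\{\beta\in k^d\mid\rank H_A(\beta)\ne\vol(A)\}$.
\end{defn}

The wild characteristics are thus the prime divisors of the indices
$[\ZZ^d\cap\QQ\sigma:\ZZ\sigma]$, where $\ZZ\sigma$ is generated by the
columns on~$\sigma$.  There are none if $d=2$ and the first row of~$A$
consists of ones.

\begin{thm}\label{t:tame}
Let $k$ be tame for~$A$.  Then $\vol(A)\le\rank H_A(\beta)<\infty$ for
all $\beta\in k^d$, and
\[
  \EE_k(A)=\ol E_k(A)=\text{the closure of $E_k(A)$ over~$\ZZ$}.
\]
The same holds with the rank replaced by the dimension of the fiber at
any nondegenerate point.
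\end{thm}

In particular, the rank jumps at $\beta\in\FF_p^d$ precisely when
$\beta$ is congruent modulo~$p$ to an exceptional degree of
$\FF_p[\NN A]$.  The proof needs two lemmas.  Over~$\CC$, the first is
closely related to the main result of \cite{BGM}.

\begin{lemma}\label{l:tame}
If $k$ is tame, then the generic point is nondegenerate.  If $k$ is
wild, then no point over any extension of~$k$ is nondegenerate.
\end{lemma}
\begin{proof}
The set $\ol X\minus X$ has one torus orbit for each face~$\sigma$
of~$\Delta$ missing the origin.  Let $e$ and~$r$ be the ranks of the
columns on~$\sigma$ over $\QQ$ and over~$k$.  The orbit has dimension
$e-1$, and its nonzero coordinates are those indexed by~$\sigma$.  At a
point~$y$ of the orbit, $\theta(y)=0$ imposes $r$ independent linear
conditions on~$\xi$.  So the pairs $(\xi,y)$ with $\theta(y)=0$ form a
variety of dimension $n+e-1-r$.  If $r=e$, it cannot dominate the space
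of all~$\xi$.  If $r<e$, then for every~$\xi$ the forms~$\theta_i$ span
a space of dimension at most $e-1$ on the closure of the orbit, so they
have a common zero there.
\end{proof}

\begin{lemma}\label{l:support}
Let $\xi$ be nondegenerate and $N=k[u+\NN\tau]$.  Then $N^\pm$ is a
finitely generated $T$-module, its support is the affine subspace
$\pm u+k\tau$, and $\dim k\tau=\dim\tau$.  The $T$-module $R^+$ has
rank $\vol(A)$.
\end{lemma}
\begin{proof}
Let $F_mN$ be the span of the elements $\partial^vt^u$ with $|v|\le m$.
The $\delta_i$ preserve this filtration, so $s_i$ acts on the
associated graded module as the linear form~$\theta_i$.  That module is
a quotient of the homogeneous coordinate ring of~$\ol X$ modulo the
equation of the hyperplane at infinity.  By nondegeneracy it is finite
over~$T$.  Hence $N^\pm$ is finitely generated, and the filtration is
good with respect to the degree filtration of~$T$.

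For large~$m$, the dimension of $F_mN$ is a polynomial in~$m$ of degree
$\dim\tau$.  When $N=R$ its leading term is $\vol(A)m^d/d!$.  So
$N^\pm$ has Krull dimension $\dim\tau$, and $R^+$ has rank $\vol(A)$.
Finally, if a linear form~$h$ on~$k^d$ vanishes on~$k\tau$, then
$h(\theta)$ kills~$N$ and $h(\delta)$ acts as $h(u)$.  The support
therefore lies in $\pm u+k\tau$, which is irreducible of dimension at
most $\dim\tau$.  Equality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tame}]
Membership of~$\beta$ in the slab arrangement is unaffected by
extending~$k$.  By Lemma~\ref{l:tame}, it is enough to treat the fiber
at a nondegenerate $\xi\in k^n$.  Lemma~\ref{l:fiber} identifies its
dimension with the minimal number of generators of the localization
of~$R^+$ at~$\beta$.  By Lemma~\ref{l:support} this number is finite
and at least $\vol(A)$, with equality exactly when the localization is
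free.  As $T$ is regular, freeness fails exactly on the supports of the
modules $\Ext^j_T(R^+,T)$ for $j>0$.

By Theorem~\ref{t:duality} these modules are the $(\Omega^j)^-$.  They
have filtrations with factors $k[-u_l+\NN\tau_l]^-$, and the supports
of the factors are $u_l+k\tau_l$ by Lemma~\ref{l:support}.  The same
lemma verifies the hypothesis of Proposition~\ref{p:slab}, which gives
both descriptions of the union of these supports.
\end{proof}

\section{Rank jumps in the wild case}\label{s:wild}

In this section $k$ is algebraically closed of characteristic $p>0$; it
may be tame or wild.  To $\beta\in k^d$ we attach the vector~$b$ with
coordinates
\[
  b_i=\beta_i-\beta_i^{1/p}.
\]
Since $k\tau$ is defined over~$\FF_p$, we have $b\in k\tau$ if and only
if $\beta\in\FF_p^d+k\tau$.  The variety~$X$ is the union of the torus
orbits $O_\tau=\Spec k[\ZZ\tau]$.

\begin{defn}
The \bem{critical scheme} of $(\xi,\beta)$ is $Z=\Spec R/\<\theta-b\>$.
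Let $\nu(\xi,\beta)$ be the sum of the Samuel multiplicities
$e(\theta-b;R_y)$ over the isolated points~$y$ of~$Z$.  Write
$\nu(\beta)$ for its value at the generic point.
\end{defn}

The number $\nu(\beta)$ takes over the role of the volume.  Mixed
volumes will tell us which orbits meet~$Z$.

\begin{defn}
Suppose that $b\in k\tau$, and put $e=\dim\tau$ and $r=\dim k\tau$.
Consider the list of vectors in~$k\tau$ made of~$b$ and the images of
the $a_j$ for $j\in\tau$.  Give $b$ the exponent $0\in\ZZ\tau$, and
give the image of~$a_j$ the exponent~$a_j$.  For $1\le i\le r$, let
$P_i$ be the convex hull of the sums of the exponents of $i$ linearly
independent members of the list.  With $e-r$ copies of
$\Delta_\tau=\conv(0,\tau)$, set
\[
  m_\tau(\beta)=\MV(P_1,\,P_2-P_1,\dots,P_r-P_{r-1},\,
  \Delta_\tau,\dots,\Delta_\tau).
\]
Here the mixed volume is extended multilinearly to formal differences,
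and $\MV(P,\dots,P)$ is the normalized volume of~$P$ in~$\ZZ\tau$; it
is~$1$ if $e=0$.  A face~$\tau$ is \bem{active} for~$\beta$ if $b\in
k\tau$ and $m_\tau(\beta)>0$.
\end{defn}

\begin{thm}\label{t:wild}
For every matrix~$A$ and every prime~$p$, the following hold.
\begin{enumerate}
\item The rank of $H_A(\beta)$ is infinite if and only if some active
face has $\dim k\tau<\dim\tau$.
\item If the rank is finite, then it is at least $\nu(\beta)$.  It is
larger if and only if $\beta\in u+k\tau$ for some active face~$\tau$
and some $\tau$-exceptional degree~$u$.
\item The Zariski closure of $\{\beta\mid\rank H_A(\beta)>\nu(\beta)\}$
is
\[
  \ol E_k(A)\ \cup\bigcup_{\dim k\tau<\dim\tau}(\FF_p^d+k\tau).
\]
\item For general~$\beta$ we have $\rank
H_A(\beta)=\nu(\beta)=m_A(\beta)$.  In this case $P_i$ is the convex
hull of the sums of $i$ or $i-1$ columns that are linearly independent
modulo~$p$.
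\item If $k$ is tame, then $\nu(\beta)=\vol(A)$ for all~$\beta$.  If
$k$ is wild, then $\nu(\beta)<\vol(A)$ for all~$\beta$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:sharp}
The exceptional set $\EE_k(A)$ equals the closure of $E_k(A)$
over~$\ZZ$ if and only if $k$ is tame.
\end{cor}
\begin{proof}
One direction is Theorem~\ref{t:tame}.  If $k$ is wild, then parts (4)
and~(5) show that $\EE_k(A)$ is dense in~$k^d$.  The closure of
$E_k(A)$ is a finite union of subspaces of dimensions $\dim\tau_l<d$,
by the proof of Proposition~\ref{p:slab}.
\end{proof}

\begin{example}
Let $A$ have columns $(1,0)$, $(0,1)$, and $(p,-p)$, so that
$\vol(A)=p+1$.  The ring~$R$ is the hypersurface
$\partial_1^p=\partial_2^p\partial_3$, which has no exceptional
degrees.  The Euler operators reduce to $x_i\partial_i-\beta_i$ for
$i=1,2$, and $x_i^p\partial_i^p$ acts as~$b_i^p$.  The rank is thus the
dimension of
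\[
  k(x)[\partial_3]\big/\big\<(b_1/x_1)^p-(b_2/x_2)^p\partial_3\big\>.
\]
It is $1$ if $\beta_2\notin\FF_p$, infinite if $\beta\in\FF_p^2$, and
$0$ otherwise.  So the rank can fall below its generic value, which is
why $\nu$ must depend on~$\beta$.
\end{example}

We prepare for the proof by viewing $R^+$ as a sheaf on a cover of~$X$.
The formula for the $p$-curvature of a connection of rank one
\cite[\S7.1]{Kat} reads
$(\delta_i+\theta_i)^p=\delta_i^p+\theta_i^p+\delta_i^{p-1}(\theta_i)$.
By Fermat's little theorem, $\delta_i^p=\delta_i$ and
$\delta_i^{p-1}(\theta_i)=\theta_i$.  So on every module~$N^+$,
\begin{equation}\label{e:curvature}
  s_i^p-s_i=\theta_i^p.
\end{equation}
The $s_i$ commute with the subring $R^p$ of $p$th powers.  For a graded
$R$-module~$N$, it follows that $N^+$ is a module over the commutative
ring
\[
  C=R^p[s_1,\dots,s_d]/\<s_i^p-s_i-\theta_i^p\mid1\le i\le d\>,
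\]
which is finite and \'etale over~$R^p$.  Use the isomorphism
$f\mapsto f^p$ to identify $\Spec R^p$ with~$X$.  Then
$C/\<s-\beta\>=R^p/\<\theta^p-b^p\>$ is the coordinate ring of~$Z$.
Each closed point $y\in Z$ thus gives a closed point $z=(y,\beta)$ of
$\Spec C$.

\begin{lemma}\label{l:orbit}
Let $y\in Z\cap O_\tau$ and $N=k[u+\ZZ\tau]$.  Then $N^+_z\ne0$ if and
only if $\beta\in u+k\tau$, in which case $N^+_z$ is Cohen--Macaulay of
dimension $\dim\tau$.  Moreover, $R^+$ has rank one at every minimal
prime of~$C$.
\end{lemma}
\begin{proof}
The module~$N$ is free of rank $p^{\dim\tau}$ over $k[p\ZZ\tau]$.  By
\eqref{e:curvature}, its fiber at~$y$ is a direct sum of joint
eigenspaces of~$s$ with eigenvalues in $\beta+\FF_p^d$.  We have
$N_z^+\ne0$ exactly when $\beta$ is an eigenvalue.  As in
Lemma~\ref{l:support}, all eigenvalues lie in $u+k\tau$.  Conversely,
suppose $\beta\in u+k\tau$, and choose any eigenvalue~$\beta'$.  Then
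$\beta-\beta'$ lies in $\FF_p^d\cap k\tau$, so it is the image of some
$v\in\ZZ\tau$.  Multiplication by $t^v$ is invertible and shifts
eigenvalues by~$v$, so $\beta$ is an eigenvalue too.  The completion
of~$N_z^+$ is a direct summand of the completion of~$N$ at~$y$, hence
is free over a regular local ring of dimension $\dim\tau$.

For $\tau=A$, all $p^d$ possible eigenvalues occur, so each eigenspace
is a line.  Thus $R^+$ is invertible on the smooth open set of
$\Spec C$ lying over~$O_A$.  By flatness of~$C$, this set contains all
minimal primes.
\end{proof}

The next result holds at every point~$\xi$, degenerate or not.

\begin{prop}\label{p:pointwise}
The fiber of $H_A(\beta)$ at $\xi\in k^n$ has finite dimension if and
only if $Z$ is finite.  In that case its dimension is at least
$\nu(\xi,\beta)$.  The inequality is strict if and only if $Z$ meets an
orbit~$O_\tau$ such that $\beta\in u+k\tau$ for some $\tau$-exceptional
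degree~$u$.
\end{prop}
\begin{proof}
The $C$-module $R^+$ is finitely generated, and it has full support by
Lemma~\ref{l:orbit}.  So $R^+/(s-\beta)R^+$ is a coherent sheaf with
support~$Z$, which proves the first claim.

Assume that $Z$ is finite, and let $y\in Z\cap O_\tau$.  Then $s-\beta$
is a system of parameters in~$C_z$.  The length of
$R_z^+/(s-\beta)R_z^+$ is at least $e(s-\beta;R_z^+)$, with equality if
and only if $R_z^+$ is Cohen--Macaulay \cite[Chapter~4]{BH}.  In~$C_z$,
the element $s_i-\beta_i$ is a unit multiple of
\[
  (s_i-\beta_i)^p-(s_i-\beta_i)=(\theta_i-b_i)^p.
\]
Since $R^+$ has rank one and $C$ is \'etale over~$R^p$, we get
\[
  e(s-\beta;R_z^+)=e(s-\beta;C_z)=e(\theta-b;R_y).
\]
Summing over~$y$ gives the inequality.

It remains to decide when $R_z^+$ is Cohen--Macaulay.  Put
$H^i=H^i_{\pp_\tau}(R_\tau)$, and compute it by the \v Cech complex on
the $\partial_j^p$ for $j\notin\tau$.  This identifies $(H^i)^+_z$ with
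the $i$th local cohomology of $R_z^+=(R_\tau)^+_z$ along those
elements.  Now $H^i$ is a directed union of graded submodules having
finite filtrations with factors $k[u+\ZZ\tau]$.  By
Lemma~\ref{l:orbit}, the local cohomology of $(H^i)^+_z$ at the maximal
ideal vanishes outside degree $\dim\tau$.  In that degree it is nonzero
exactly when $H^i$ has a degree~$u$ with $\beta\in u+k\tau$, because
the inclusions among these submodules induce injections.  The spectral
sequence for the two supports collapses to
\[
  H_z^{i+\dim\tau}(R_z^+)\cong H_z^{\dim\tau}\big((H^i)_z^+\big).
\]
So $R^+_z$ has depth less than~$d$ if and only if $\beta\in u+k\tau$
for a $\tau$-exceptional~$u$.
\end{proof}

Root counts like the one in the next lemma appear in work of Esterov
\cite{Est} and of Helminck and Ren \cite{HR}.  We give a proof by toric
vector bundles, which is valid in any characteristic.

\begin{lemma}\label{l:active}
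Let $\xi$ be the generic point.  Then $Z$ meets~$O_\tau$ if and only if
$\tau$ is active.  In that case $Z\cap O_\tau$ has dimension
$\dim\tau-\dim k\tau$, and it has length $m_\tau(\beta)$ if it is
finite.  For every $u\in\ZZ^d$, the face~$\tau$ is active on a dense
open subset of $u+k\tau$.
\end{lemma}
\begin{proof}
The scheme $Z\cap O_\tau$ is the zero scheme of the vector-valued
function
\[
  f=\sum_{j\in\tau}\xi_jt^{a_j}a_j-b.
\]
It is empty unless $b\in k\tau$, which we now assume.  Choose a smooth
projective toric compactification~$Y$ of~$O_\tau$ such that, on each
affine toric chart, the monomials $1$ and $t^{a_j}$ for $j\in\tau$ are
totally ordered by divisibility.  Let $\VV$ be the $\mathcal
O_Y$-module generated by $b$ and the $t^{a_j}a_j$.  On a chart, list
these generators in order of divisibility, and discard each one whose
vector is in the span of the earlier vectors.  The $r$ generators that
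remain form a basis.  So $\VV$ is an equivariant vector bundle of
rank~$r$.

This selection is the greedy algorithm for a matroid.  Hence the
product of the first $i$ monomials kept is a local generator of the
line bundle~$\LL_i$ with polytope~$P_i$.  At each fixed point, then,
$\VV$ has the same weights as
$\bigoplus_{i=1}^r\LL_i\otimes\LL_{i-1}^{-1}$, where $\LL_0=\mathcal
O_Y$.  Chern numbers on~$Y$ are determined by these weights \cite{EG}.
If $\LL$ is the line bundle with polytope~$\Delta_\tau$, it follows
that
\[
  \int_Yc_r(\VV)\,c_1(\LL)^{e-r}=m_\tau(\beta).
\]
Up to a scalar, $f$ is the generic member of a space of sections that
generates~$\VV$.  By a dimension count, its zero scheme meets each
orbit of~$Y$ in codimension~$r$ or not at all.  So that scheme
represents $c_r(\VV)$, and each of its components meets~$O_\tau$.  The
sections of~$\LL$ generate it and embed~$O_\tau$, so each component has
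positive degree with respect to~$\LL$.  This proves all but the last
claim.

For the last claim, consider the map
\[
  k^n\times O_\tau\to k^n\times k\tau,\qquad
  (\xi,y)\mapsto(\xi,\theta(y)).
\]
Let $J\subseteq\tau$ index a basis of~$k\tau$.  The columns in~$J$ are
independent over~$\QQ$, so the $t^{a_j}$ for $j\in J$ define a
surjection from $O_\tau$ to a torus of dimension~$r$.  Taking $\xi$ to
be the indicator vector of~$J$, we find a nonempty fiber of dimension
$e-r$.  The map is therefore dominant.  So for $b$ in a dense open
subset of~$k\tau$, the equation $\theta(y)=b$ has a solution
in~$O_\tau$ when $\xi$ is generic.  Finally, $\beta\mapsto b$ is a
continuous surjection from $u+k\tau$ to~$k\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wild}]
Parts (1) and~(2) follow from Lemma~\ref{l:active} and
Proposition~\ref{p:pointwise}, applied over the algebraic closure
of~$k(x)$.  They show that the set in part~(3) lies in the displayed
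union, which is closed by Proposition~\ref{p:slab}.  By the last claim
of Lemma~\ref{l:active}, the set is dense in each subspace of that
union.  This proves~(3).

For general~$\beta$, the vector~$b$ lies in no proper subspace defined
over~$\FF_p$.  This gives the description of~$P_i$, and it shows that
$Z\subseteq O_A$.  The rank is $\nu(\beta)$ by parts (1) and~(2), as no
degree is $A$-exceptional.  Since $O_A$ is smooth, $\nu(\beta)$ is the
length of~$Z$, which is $m_A(\beta)$.  This proves~(4).

For~(5), intersect $\ol X$ with the closures of the $d$ hyperplanes
$\theta_i=b_i$.  If $k$ is tame, then by Lemma~\ref{l:tame} the
intersection misses infinity.  It is therefore finite, and B\'ezout's
theorem gives $\nu(\beta)=\vol(A)$.  If $k$ is wild, then it contains a
point at infinity, so it has an irreducible component besides the
isolated points of~$Z$.  In the refined B\'ezout theorem
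\cite[Theorem~12.3]{Ful}, the degree of~$\ol X$ is a sum of positive
contributions.  Every irreducible component contributes, and an
isolated point contributes its multiplicity.  Thus
$\nu(\beta)<\vol(A)$.
\end{proof}

\section{Differences from characteristic zero}\label{s:differences}

Even at tame primes, the jumps need not be reductions of complex ones.
Trung and Hoa \cite{TH} found that the Cohen--Macaulay property of a
semigroup ring can depend on the field.  We adapt a construction of
this type from \cite{BLR} to make the prime in question tame.

\begin{prop}
For every prime~$p$ there is a matrix~$A$, with first row all ones,
such that $\FF_p$ is tame and $\EE_{\FF_p}(A)$ is nonempty, while
$\EE_\CC(A)$ is empty.
\end{prop}
\begin{proof}
Attach a disk to a circle by a map of degree~$p$.  Triangulate the
result as a subcomplex of the boundary of a large simplex, and let
$\Gamma$ be its regular neighborhood in the second barycentric
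subdivision.  That subdivision is the boundary of a rational simplicial
polytope~$Q$, and $\Gamma$ is a manifold with boundary of the same
dimension as~$\partial Q$.  Such a manifold is Cohen--Macaulay over~$k$
exactly when its reduced homology over~$k$ vanishes below the top
degree \cite{Mun}.  Here this means that $k$ does not have
characteristic~$p$.

Let $B$ be the normal semigroup ring of the cone over~$Q$, and let $I$
be the ideal spanned by the monomials outside the cone over~$\Gamma$.
The ring $B/I$ is Cohen--Macaulay if and only if $\Gamma$ is
\cite{BBR}.  Since $B$ is Cohen--Macaulay and $\dim B/I=\dim B-1$, this
holds if and only if $I$ is a Cohen--Macaulay module.  Choose a prime
$\ell\ne p$ and form the semigroup ring
\[
  B'=B[y^\ell]+I[y]\ \subseteq\ B[y].
\]
As a module over $B[y^\ell]$, it is the direct sum of $B[y^\ell]$ and
$\ell-1$ copies of $I[y^\ell]$.  So $B'$ fails to be Cohen--Macaulay
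exactly in characteristic~$p$.

Adjoin a variable~$w$, and give $y$ and~$w$ degree one.  Choose $m$ so
that the $m$th Veronese subring~$R$ of $B'[w]$ is generated in its
lowest positive degree.  Then $R=k[\NN A]$ for a matrix~$A$ with first
row all ones, independent of~$k$.  If $B'$ is Cohen--Macaulay, then so
is~$R$, being a direct summand of its finite extension $B'[w]$.  The
converse holds because $R[w^{-m}]\cong B'[w^{\pm m}]$.  Finally, the
$\ell$th power of every monomial in the normalization of~$R$ lies
in~$R$.  So each $\ZZ\tau$ has index a power of~$\ell$ in its
saturation, and $\FF_p$ is tame.  Now apply Theorem~\ref{t:tame}.
\end{proof}

Over~$\CC$, a matrix with first row all ones has rank at most
$4^d\vol(A)$ \cite{SST}, and at most $\vol(A)+1$ if $d=2$ \cite{CDD}.
No bound of this kind holds in characteristic~$p$, even for segments.

\begin{prop}
Fix a prime~$p$.  The ratio $\rank H_A(\beta)/\vol(A)$ is unbounded as
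$A$ ranges over the matrices with two rows, the first all ones, and
$\beta$ ranges over~$\FF_p^2$.
\end{prop}
\begin{proof}
Work over $\FF_p(x)$ at the generic point, and grade~$R$ by the first
row of~$A$.  By Lemma~\ref{l:fiber} and \eqref{e:curvature}, for
every~$m$,
\begin{align*}
  \sum_{\beta\in\FF_p^2}\rank H_A(\beta)
  &=\dim R/\<\theta_1^p,\theta_2^p\>
  \ \ge\ \dim R/\<\theta_1,\theta_2\>\\
  &\ge\dim(R/\theta_1R)_m\ =\ \dim R_m-\dim R_{m-1}.
\end{align*}
The second inequality holds because a homogeneous basis of
$R/\<\theta_1,\theta_2\>$ lifts to generators of $R/\theta_1R$ over the
polynomials in~$\theta_2$.

Given $m\ge2$, put $q=(2m)^{m-1}$.  Let the second row of~$A$ list the
integers $cq^i$ and $q^m+cq^i$ for $0\le c<q$ and $0\le i<m$.  Then
$\vol(A)<2q^m$.  Every integer in $[0,(m+1)q^m)$ is a sum of $m$
entries, so $\dim R_m\ge(m+1)q^m$.  There are at most $2mq$ columns, so
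$\dim R_{m-1}\le(2mq)^{m-1}=q^m$.  Hence some $\beta\in\FF_p^2$ has
rank greater than $m\vol(A)/(2p^2)$.
\end{proof}

\end{document}
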